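\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\hX}{\widehat{X}}

\title{On the moments of a skewed and multifractal random field:\\ a short proof, and the exact range of its spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chevillard, Garban, Rhodes and Vargas built a model $u$ of turbulent velocity from a Hurst index $H$ and a Gaussian multiplicative chaos of parameter $\gamma$. We give a short proof of their main theorem, which consists of
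\begin{enumerate}
\item[(i)] moment bounds for the regularized fields;
\item[(ii)] convergence to a stationary field $u$;
\item[(iii)] the equivalent $\E|u(x+\ell)-u(x)|^q\sim C_q\,\ell^{\xi(q)}$, where $\xi$ is quadratic.
\end{enumerate}
All three follow by summing a single estimate, which concerns one Lipschitz bump. We also show that (iii) was stated too broadly. Apart from the degenerate values $\gamma=0$ and $H=1/2$, it holds in the announced range of moments if and only if $q>2/3$ and $\xi(q)<q$. In particular it holds for all $q\geq1$ in that range.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General words on the problem}

Kolmogorov's phenomenology requires the increments of a turbulent velocity field to be both skewed and intermittent. A one-dimensional field designed for this purpose was introduced in \cite{CGRV}. It is a double Wiener integral against a noise whose intensity is a Gaussian multiplicative chaos (GMC). The main theorem of that paper, Theorem 1.2, constructs the field and gives the behavior of its absolute moments. (We refer throughout to the arXiv version.) Its proof is a long analysis of singular double integrals against the GMC.

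In this note the singularities are removed at the start, by cutting the kernel into smooth pieces. Each piece is bounded by its supremum times the mass of its support, and what remains is a geometric series. The argument gives a true equivalent at small scales, and not only bounds. It also locates the low orders $q$ at which the announced equivalent fails. The signed third moment, which is the object of a separate proposition in \cite{CGRV}, is not discussed here.

We first state the results. Section \ref{s.back} reviews earlier work and the tools we borrow. Section \ref{s.proof} proves the basic estimate and constructs the field, and Section \ref{s.incr} deals with the increments.

\subsection{Notations and main results}

As in \cite{CGRV}, the large scale is set to $1$, and we assume
\begin{equation}\label{param}
\gamma\geq0,\qquad 2\gamma^2<1,\qquad H\in\,]0,1[.
\end{equation}
Let $\hX$ be the centered Gaussian field on $\R$ with covariance $\ln_+\frac1{|x-y|}$, and let $M=M_0$ be its GMC of parameter $2\gamma$. We make the following conventions on the regularization, where $\eps\in\,]0,1]$.
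\begin{itemize}
\item The fields $\hX_\eps$ are continuous, stationary, centered and Gaussian, with variance $c_\eps$ and covariance at most $\ln_+\frac1{|x-y|}+C$. The measures $M_\eps(dy)=e^{2\gamma\hX_\eps(y)-2\gamma^2c_\eps}dy$ converge vaguely to $M$ in probability. Mollifications of $\hX$ have these properties \cite{Ber,RhV}.
\item The regularized norm $|x|_\eps$ is even, continuous and positive. It is at least $c|x|$, and it tends to $|x|_0:=|x|$ locally uniformly.
\item The cut-off $\varphi$ is an even Schwartz function, compactly supported or not, with $\varphi(0)\neq0$.
\end{itemize}

\begin{definition}[The field of \cite{CGRV}]
Put $\phi(x)=\varphi(x)|x|^{H-1/2}$ and $k_\eps(x)=x|x|_\eps^{-3/2}1_{|x|\leq1}$. Given a white noise $W$ independent of the fields above, let $W_\eps(dy)=e^{\gamma\hX_\eps(y)-\gamma^2c_\eps}W(dy)$ and
\begin{equation}\label{def}
u_\eps(x)=\iint\phi(x-y)\,k_\eps(y-z)\,W_\eps(dz)\,W_\eps(dy).
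\end{equation}
Conditionally on $\hX_\eps$, this is a double Wiener--It\^o integral. There is no trace term, since $k_\eps(0)=0$.
\end{definition}

Set
\[
\xi(q)=(H+2\gamma^2)q-2\gamma^2q^2,\qquad
q_*=\frac1{2\gamma^2}\wedge\Big(1+\frac H{2\gamma^2}\Big)\in\,]1,+\infty].
\]

\begin{theorem}\label{main}
Assume \eqref{param} and let $0<q<q_*$.
\begin{enumerate}
\item For every $x\in\R$, $\ \sup_{\eps\in]0,1]}\E|u_\eps(x)|^q<\infty$.
\item As $\eps\to0$, the finite-dimensional laws of $u_\eps$ converge to those of a stationary centered process $u$. This process does not depend on the regularization, and it is continuous in $L^q$.
\item If $H\neq1/2$, the limit
\begin{equation}\label{equiv}
C_q=\lim_{\ell\to0^+}\ell^{-\xi(q)}\,\E|u(x+\ell)-u(x)|^q
\end{equation}
exists in $]0,+\infty]$. It is finite if and only if
\begin{equation}\label{good}
\gamma\neq0,\qquad q>\tfrac23,\qquad\xi(q)<q.
\end{equation}
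\item If $H=1/2$, then $\ell^{-q}\,\E|u(x+\ell)-u(x)|^q$ has a limit in $]0,+\infty[$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{holder}
If moreover $\alpha_*:=H+(\sqrt2\gamma-1)^2-1>0$, then $u$ has a modification whose paths are locally $\alpha$-H\"older for every $\alpha<\alpha_*$.
\end{corollary}

\begin{rem}
In \cite{CGRV} the equivalent \eqref{equiv} is stated for all $q<q_*$. Items 3 and 4 prove it wherever it is true and disprove it elsewhere. The inequality $\xi(q)<q$ is automatic if $q\geq1$, and also if $q>2/3$ and $H\leq2/3$. The orders $q\geq2$, which are the ones treated in detail in \cite{CGRV}, are therefore not affected when $\gamma\neq0$ and $H\neq1/2$. The logarithmic correction at $\gamma=0$ was already observed there for $q=2$.
\end{rem}

\begin{rem}
The theorem of \cite{CGRV} calls $u$ continuous, and continuity of the paths is then proved there under the hypothesis of Corollary \ref{holder}. We follow this distinction. Continuity of the paths does not hold under \eqref{param} alone: see Remark \ref{paths}.
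\end{rem}

\section{Background, and design of the proof}\label{s.back}

\subsection{Earlier work}

GMC was constructed by Kahane \cite{Kah}. Bacry and Muzy \cite{BM} established exact scale invariance for the logarithmic kernel, and studied Brownian motion in the corresponding multifractal time. Robert and Vargas \cite{RV08} considered fractional kernels integrated against a noise modulated by a chaos, and obtained equivalents for integer moments from explicit formulas. A recent model of the same first-order type is \cite{SH}.

For the second-order field \eqref{def}, the only proof we know is that of \cite{CGRV}. Its moment bound uses a recursion in $\eps$ and an estimate on GMC near a power singularity. Its bound on increments uses a partition of the plane into squares and corridors, a second recursion, an extension of Kahane's inequality to products of two functions, and a decorrelation lemma. None of these is needed below.

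We do keep the starting point of \cite{CGRV}: condition on the chaos, symmetrize the kernel, and use hypercontractivity and exact scaling. The time change of Section \ref{ss.approach} is the one behind the multifractal random walk \cite{BM}. Our summation over scales is the classical argument for the H\"older regularity of Weierstrass's function. The bound \eqref{fusion} has the form of the fusion rules predicted for multiplicative cascades \cite{BBT}.

\subsection{Classical tools}

Write $J_r=[-r/2,r/2]$ and $\|Y\|_q=(\E|Y|^q)^{1/q}$. Recall that $\|\cdot\|_q^{q\wedge1}$ is subadditive. Set
\[
\zeta(q)=(1+2\gamma^2)q-2\gamma^2q^2,\qquad\text{so that}\qquad
h:=\frac{\xi(q)}q=H-1+\frac{\zeta(q)}q .
\]
We have $h>0$ for $0<q<q_*$, and $h<1$ for $q\geq1$. The constants $c,C>0$ may depend on $q,\gamma,H,\varphi$ and on the regularization scheme, but never on $\eps$ or on the scales. We use the following facts.

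\begin{enumerate}
\item[(a)] \emph{Basic properties} \cite{Kah,RhV}. The measure $M$ is stationary and $\E M(dy)=dy$. Almost surely it has no atom and charges every open interval. Moreover $\E M(J_1)^q<\infty$ for $0<q<1/(2\gamma^2)$.

\item[(b)] \emph{Exact scaling} \cite{BM}, \cite[Proposition 3.3]{RV10}. For $0<\lambda\leq1$, the measure $(M(\lambda A))_{A\subset J_1}$ has the law of $(\Omega_\lambda M(A))_{A\subset J_1}$. Here $\Omega_\lambda$ is lognormal, independent of $M$, and $\E\Omega_\lambda^q=\lambda^{\zeta(q)}$.

\item[(c)] \emph{Kahane's convexity inequality} \cite{Kah,RhV}. The bound on the covariance of $\hX_\eps$ implies $\E M_\eps(J_t)^q\leq C\,\E M(J_t)^q$ for all $q\geq1$ and $t>0$.

\item[(d)] \emph{Cameron--Martin formula.} If $G$ belongs to the Gaussian space of $\hX$, then
$\E[e^GM(A)]=\E[e^G]\int_Ae^{2\gamma\E[G\hX(z)]}dz$.

\item[(e)] \emph{Hypercontractivity} \cite[Chapter 5]{Jan}. For each $q>0$, every variable $Y$ in a second Wiener chaos satisfies $c\|Y\|_2\leq\|Y\|_q\leq C\|Y\|_2$, with constants depending only on $q$.
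\end{enumerate}

We call $(q,\eps)$ \emph{admissible} if either $1<q<1/(2\gamma^2)$ and $\eps\in[0,1]$, or $0<q\leq1$ and $\eps=0$. For such pairs, (a)--(c) and the inequalities of Minkowski and Jensen give
\begin{equation}\label{mass}
\|M_\eps(J_t)\|_q\leq Ct^{\zeta(q)/q}\quad(t\leq5),\qquad
\|M_\eps(J_t)\|_q\leq Ct\quad(t\geq1).
\end{equation}

\subsection{The approach taken here}\label{ss.approach}

For $\eps\in[0,1]$, the primitive $y\mapsto\int_0^yM_\eps(dz)$ is almost surely a homeomorphism of $\R$. (Both half-lines have infinite mass, by stationarity.) Its inverse $\tau_\eps$ maps Lebesgue measure to $M_\eps$. For a symmetric kernel $F$, put
\[
I_\eps(F)=\iint F(\tau_\eps(t),\tau_\eps(t'))\,W(dt)W(dt'),\qquad
N_{q,\eps}(F)=\Big\|\Big(\iint F^2\,dM_\eps\,dM_\eps\Big)^{1/2}\Big\|_q .
\]
Conditionally on the measures, $I_\eps(F)$ is the double integral of $F$ against a white noise of intensity $M_\eps$. It is well defined if $N_{q,\eps}(F)<\infty$, and its conditional variance is $2\iint F^2dM_\eps dM_\eps$. By (e),
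\begin{equation}\label{norm}
c\,N_{q,\eps}(F)\leq\|I_\eps(F)\|_q\leq C\,N_{q,\eps}(F).
\end{equation}
The functional $N_{q,\eps}^{q\wedge1}$ is increasing in $|F|$ and countably subadditive. It is unchanged when both variables are translated by the same amount. Since $M_\eps$ has no atom, lines are negligible for $M_\eps\otimes M_\eps$.

For a function $f$ on $\R$ and $s>0$, define the symmetric kernels
\[
K_\eps f(y,z)=\tfrac12\big(f(y)-f(z)\big)k_\eps(y-z),\qquad
K^s_\eps f=K_\eps f\cdot1_{s<|y-z|\leq2s}.
\]
Note that $K^s_\eps f=0$ when $s\geq1$. As $\phi$ is even and $k_\eps$ is odd, the symmetrization of the kernel in \eqref{def} is $K_\eps[\phi(\cdot-x)]$. Also, $W_\eps$ is conditionally a white noise of intensity $M_\eps$. Without changing the law of any of the processes $u_\eps$, we may thus set
\begin{equation}\label{rep}
u_\eps(x)=I_\eps\big(K_\eps[\phi(\cdot-x)]\big).
\end{equation}
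The limit $u$ will be given by the same formula with $\eps=0$. We usually omit the index $\eps=0$.

The plan is to estimate $K_\eps^sf$ when $f$ is a Lipschitz bump of width $r$, and then to sum over dyadic values of $r$ and $s$.

\section{Proof of the moment bound and of the convergence}\label{s.proof}

\subsection{Study of two nested intervals}

Define
\[
\eta=\begin{cases}\gamma^2(q-1)&\text{if }q>1,\\[2pt] \gamma^2(\frac32q-1)&\text{if }q\leq1,\end{cases}
\qquad\quad
w(t)=\begin{cases}t^{1/2}&\text{if }t\leq1,\\[2pt] t^{-\eta}&\text{if }t\geq1.\end{cases}
\]
Thus $\eta>0$ exactly when $\gamma\neq0$ and $q>2/3$.

\begin{lemma}\label{two}
If $(q,\eps)$ is admissible, $0<r\leq1$ and $r\leq t\leq5$, then
\[
\Big\|\sqrt{M_\eps(J_r)M_\eps(J_t)}\Big\|_q\leq C\,r^{\zeta(q)/q}\,(t/r)^{1/2-\eta}.
\]
\end{lemma}

\begin{proof}
If $q>1$, Cauchy--Schwarz and \eqref{mass} give the bound $C(rt)^{\zeta(q)/(2q)}$. This is the claim, because $\zeta(q)/(2q)=\frac12-\eta$.

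Let now $q\leq1$, $\eps=0$ and $p=q/2$. It is enough to prove
\begin{equation}\label{fusion}
\E\big[M(J_r)^pM(J_t)^p\big]\leq C\,t^{\zeta(q)}(r/t)^{\zeta(p)},
\end{equation}
since $\zeta(q)-\zeta(p)=q(\frac12-\eta)$. By (b), the case $t<1$ reduces to $t=1$. So we need only show that $\E[A^pB^p]\leq Cr^{\zeta(p)}$, where $A=M(J_r)$ and $B=M(J_5)$.

Let $G=r^{-1}\int_{J_r}\hX$ and $Z=e^{2\gamma G}$. As $2p\leq1$, H\"older's inequality gives
\begin{equation}\label{hold}
\E[A^pB^p]\leq\E[AZ^{p-1}]^p\;\E[BZ^p]^p\;\E[Z^p]^{1-2p}.
\end{equation}
The function
\[
a(z)=\E[G\hX(z)]=\frac1r\int_{J_r}\ln_+\frac1{|z-y|}\,dy
\]
equals $\ln\frac1r+O(1)$ on $J_r$. Hence $\E G^2=\ln\frac1r+O(1)$, and $\E Z^\theta\leq Cr^{-2\gamma^2\theta^2}$ for $|\theta|\leq1$. Jensen's inequality and $4\gamma^2p<1$ give
\[
\int_{J_5}e^{4\gamma^2p\,a(z)}dz\leq\sup_{y\in J_1}\int_{J_5}\big(1\vee|z-y|^{-4\gamma^2p}\big)dz\leq C.
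\]
Therefore, by (d),
\[
\E[AZ^{p-1}]\leq Cr^{1-2\gamma^2(p-1)^2-4\gamma^2(p-1)}=Cr^{1+2\gamma^2-2\gamma^2p^2},\qquad
\E[BZ^p]\leq Cr^{-2\gamma^2p^2}.
\]
The resulting power of $r$ in \eqref{hold} is $p(1+2\gamma^2)-2\gamma^2p^2=\zeta(p)$.
\end{proof}

\subsection{Study of a single bump}

\begin{lemma}\label{bump}
Let $(q,\eps)$ be admissible. If $f$ is $\Lambda$-Lipschitz and vanishes outside an interval of length $r$, then for all $s>0$
\[
N_{q,\eps}(K^s_\eps f)\leq C\Lambda\,(1+r)\,r^{1/2+\zeta(q)/q}\,w(s/r).
\]
\end{lemma}

\begin{proof}
We may assume that $s<1$ and that the interval is $J_r$. We have $|K_\eps^sf|\leq C\Lambda(r\wedge s)s^{-1/2}$. This kernel vanishes unless one variable lies in $J_r$ and the other in $J_{r+4s}$. Hence
\[
N_{q,\eps}(K^s_\eps f)\leq C\Lambda\,(r\wedge s)\,s^{-1/2}\,\Big\|\sqrt{M_\eps(J_r)M_\eps(J_{r+4s})}\Big\|_q .
\]
If $r\leq1$, apply Lemma \ref{two} with $t=r+4s$. If $r>1$, the last norm is at most $Cr$ by \eqref{mass}. This gives the bound $C\Lambda r^{3/2}w(s/r)$, which is enough because $\zeta(q)>0$.
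\end{proof}

Fix a smooth function $\chi$, supported in $\{\frac18\leq|y|\leq\frac12\}$, such that $\sum_{i\in\Z}\chi(2^{-i}y)=1$ for $y\neq0$. The bump $\phi_r(y)=\phi(y)\chi(y/r)$ is supported in $J_r$, and
\[
\|\phi_r^{(m)}\|_\infty\leq Cr^{H-1/2-m}(1+r)^{-2},\qquad m=1,2.
\]
Write $\Delta_\ell f=f(\cdot+\ell)-f$. For admissible $(q,\eps)$ and all $r,s,\ell>0$, we obtain
\begin{align}
N_{q,\eps}(K_\eps^s\phi_r)&\leq C\,\frac{r^h}{1+r}\,w(s/r),\label{B1}\\
N_{q,\eps}(K_\eps^s\Delta_\ell\phi_r)&\leq C\,r^h\Big(1\wedge\frac\ell r\Big)w(s/r).\label{B2}
\end{align}
Indeed, \eqref{B1} is Lemma \ref{bump}, and it implies \eqref{B2} when $r\leq\ell$. When $r>\ell$, apply the lemma to $\Delta_\ell\phi_r$. This function is $\ell\|\phi_r''\|_\infty$-Lipschitz and vanishes outside an interval of length $2r$.

\subsection{Study of the moments and of the limit}\label{ss.lim}

We prove items 1 and 2 of Theorem \ref{main}. By Jensen's inequality we may assume $1<q<q_*$, so that $0<h<1$ and $\eta\geq0$.

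\paragraph{Moments.} Outside three lines, $K_\eps\phi=\sum K_\eps^s\phi_r$, where $r$ and $s$ range over the integer powers of $2$ and $s<1$. For each $r$,
\begin{equation}\label{logsum}
\sum_{s<1}w(s/r)\leq C\Big(1+\ln_+\frac1r\Big).
\end{equation}
The right-hand side of \eqref{B1} is therefore summable over $(r,s)$, and it does not depend on $\eps$. So $N_{q,\eps}(K_\eps\phi)\leq C$ for all $\eps\in[0,1]$. By \eqref{norm} this proves item 1. It also shows that \eqref{rep} with $\eps=0$ defines a process $u$ in $L^q$, which is centered because it is conditionally centered.

\paragraph{Convergence.} Fix $x$. By the above, the series $u_\eps(x)=\sum_{r,s}I_\eps(F^{r,s}_\eps)$, where $F^{r,s}_\eps=K^s_\eps[\phi_r(\cdot-x)]$, converges in $L^q$ uniformly in $\eps\in[0,1]$. To prove that $u_\eps(x)\to u(x)$ in probability, it thus suffices to consider one term $F_\eps=F_\eps^{r,s}$. Passing to subsequences, we may suppose that $M_\eps\to M$ almost surely. The primitives then converge pointwise, and so $\tau_\eps\to\tau_0$ pointwise.

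The kernels $F_\eps$ are uniformly bounded, are supported in a common square, and converge uniformly to $F_0$. The kernel $F_0$ is continuous outside finitely many lines. By dominated convergence, almost surely,
\[
F_\eps(\tau_\eps(\cdot),\tau_\eps(\cdot))\longrightarrow F_0(\tau_0(\cdot),\tau_0(\cdot))\quad\text{in }L^2(\R^2).
\]
The conditional isometry now gives $I_\eps(F_\eps)\to I_0(F_0)$ in probability. Hence the finite-dimensional laws converge, and $u$ inherits the stationarity of $u_\eps$.

\subsection{Continuity of the limit}

Keep $1<q<q_*$. We have $u(-\ell)-u(0)=I(K\Delta_\ell\phi)$. Summing \eqref{B2} with the help of \eqref{logsum} and of $0<h<1$, we get
\[
\|u(x+\ell)-u(x)\|_q\leq C\,\ell^h\Big(1+\ln_+\frac1\ell\Big).
\]
This is the continuity in $L^q$, and item 2 is proved.

\begin{proof}[Proof of Corollary \ref{holder}]
If $h>1/q$, Kolmogorov's criterion gives every H\"older exponent below $h-1/q$. For $\gamma>0$, take $q=1/(\sqrt2\gamma)$. Then $1<q<1/(2\gamma^2)$ and $h-1/q=\alpha_*>0$, so that in particular $q<q_*$. For $\gamma=0$, let $q\to\infty$.
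\end{proof}

\begin{rem}\label{paths}
If $H<\gamma^2$, then $u$ has no continuous modification. Otherwise $u$ would be almost surely bounded on $\mathbb Q\cap[0,1]$. By (e) and the Paley--Zygmund inequality, so would be its conditional variance. Since $H<1/2$, this variance at $x$ is at least
\[
c\,r^{2H-1}M(x+J_r)\,M\big(x+[\tfrac12,\tfrac34]\big)
\]
for all small $r$. The last factor is continuous and positive in $x$. We would get $M(x+J_r)=O(r^{1-2H})$ uniformly on $[0,1]$, so $M$ would not charge any subset of $[0,1]$ of Hausdorff dimension less than $1-2H$. But $M$ is carried by a set of dimension $1-2\gamma^2$ \cite{Kah,RhV}.
\end{rem}

\section{Analysis of the increments at small scales}\label{s.incr}

Here $\eps=0$ and $0<q<q_*$. By stationarity, the quantity to study is
\[
S(\ell)=\E|u(x+\ell)-u(x)|^q=\|I(K\Delta_\ell\phi)\|_q^q .
\]
Section \ref{ss.up} shows that $\ell^{-\xi(q)}S(\ell)$ has a finite limit under \eqref{good}. Section \ref{ss.low} shows, for $H\neq1/2$, that this ratio stays away from $0$, and that it tends to $+\infty$ when \eqref{good} fails. Together they prove item 3. Item 4 is proved in Section \ref{ss.half}.

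\subsection{Existence of the equivalent}\label{ss.up}

Assume \eqref{good}, that is, $\eta>0$ and $0<h<1$. We now measure the scales in units of $\ell$. For $i,j\in\Z$, let
\[
F^{ij}_\ell=K^s\Delta_\ell\phi_r\qquad\text{with }r=2^i\ell,\quad s=2^{i+j}\ell .
\]
These kernels add up to $K\Delta_\ell\phi$ outside finitely many lines. By \eqref{B2},
\[
N_q(F^{ij}_\ell)\leq C\,\ell^h\,2^{ih}(1\wedge2^{-i})\,w(2^j)\leq C\,\ell^h\,2^{-c(|i|+|j|)}.
\]
Put $F_{n,\ell}=\sum_{|i|,|j|\leq n}F^{ij}_\ell$. It follows from \eqref{norm} that
\begin{equation}\label{tail}
\sup_{\ell>0}\;\ell^{-h}\,\|I(K\Delta_\ell\phi)-I(F_{n,\ell})\|_q\longrightarrow0\qquad(n\to\infty).
\end{equation}

Fix $n$ and set $R=2^{2n+3}$. The kernel $F_{n,\ell}$ is supported in $J_{R\ell}^2$, so
\[
G_\ell(y,z)=\ell^{1-H}F_{n,\ell}(R\ell y,R\ell z)
\]
is supported in $J_1^2$. Let $R\ell\leq1$. Multiplying the intensity of a white noise by a constant multiplies its double integrals by that constant. Hence (b), with $\lambda=R\ell$, gives the identity
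\[
\|I(F_{n,\ell})\|_q=\ell^{H-1}(R\ell)^{\zeta(q)/q}\,\|I(G_\ell)\|_q=\ell^h\,R^{\zeta(q)/q}\,\|I(G_\ell)\|_q .
\]
Now observe that
\[
\ell^{1/2-H}\phi_{2^i\ell}(\ell y)=\varphi(\ell y)\,|y|^{H-1/2}\chi(2^{-i}y),\qquad
\ell^{1/2}k(\ell y)=\frac{y}{|y|^{3/2}}\quad(0<|y|\leq R).
\]
So $G_\ell$ depends on $\ell$ only through the factors $\varphi(\ell\,\cdot)$, and it converges uniformly to a bounded kernel $G_0$ as $\ell\to0$. By \eqref{norm},
\[
\|I(G_\ell)-I(G_0)\|_q\leq C\,\|G_\ell-G_0\|_\infty\,\|M(J_1)\|_q\longrightarrow0 .
\]
Thus $\ell^{-h}\|I(F_{n,\ell})\|_q$ has a finite limit for each $n$. By the uniform approximation \eqref{tail}, so does $\ell^{-h}\|I(K\Delta_\ell\phi)\|_q$. Since $hq=\xi(q)$, this is the claim.

\subsection{Positivity of the constant, and optimality of the range}\label{ss.low}

Let $H\neq1/2$ and $p=q/2$. We no longer assume \eqref{good}.

\paragraph{Positivity.} As $y\to0^+$, $\phi'(y)\sim(H-\frac12)\varphi(0)y^{H-3/2}$. By the mean value theorem, there is $b\in\,]0,\frac12]$ such that
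\[
c\,\ell y^{H-3/2}\leq|\Delta_\ell\phi(y)|\leq C\,\ell y^{H-3/2}\qquad(\ell\leq y\leq b).
\]
We can therefore fix $D\geq2$ such that $|\Delta_\ell\phi(z)|\leq\frac12|\Delta_\ell\phi(y)|$ whenever $\ell\leq y$ and $Dy\leq z\leq b$. On this region, $(K\Delta_\ell\phi)^2\geq c\,\ell^2y^{2H-3}z^{-1}$. Define
\[
T(\ell,t)=\iint_{\ell\leq y,\;Dy\leq z\leq t}\frac{y^{2H-3}}z\,M(dy)M(dz),\qquad
g(\ell)=\ell^{q-\xi(q)}\,\E[T(\ell,b)^p].
\]
By (a), $0<g(\ell)<\infty$ for $\ell<b/D$. By \eqref{norm},
\begin{equation}\label{lower}
\ell^{-\xi(q)}S(\ell)\geq c\,g(\ell).
\end{equation}
The integrand in $T$ is homogeneous of degree $2H-4$, and $(2H-4)p+\zeta(q)=\xi(q)-q$. So (b) yields
\begin{equation}\label{mono}
g(\ell/\lambda)=\ell^{q-\xi(q)}\,\E[T(\ell,\lambda b)^p]\leq g(\ell)\qquad(0<\lambda\leq1).
\end{equation}
Hence $g$ is nonincreasing, and its limit $g(0^+)$ lies in $]0,+\infty]$. With \eqref{lower}, this proves that the constant found in Section \ref{ss.up} is positive.

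\paragraph{Optimality.} By \eqref{lower}, it remains to show that $g(0^+)<\infty$ implies \eqref{good}. Suppose that $g(0^+)<\infty$, and write $T=T(\ell,b)$ and $T'=T(\ell,b/2)$. By \eqref{mono},
\[
\ell^{q-\xi(q)}\,\E[T^p-T'^p]=g(\ell)-g(2\ell)\longrightarrow0 .
\]
For $0<\delta<1$, considering separately the cases $T-T'\leq\delta T$ and $T-T'>\delta T$, we see that
\[
(T-T')^p\leq\delta^pT^p+\frac{T^p-T'^p}{1-(1-\delta)^p}.
\]
Letting $\ell\to0$ and then $\delta\to0$ gives $\ell^{q-\xi(q)}\E[(T-T')^p]\to0$. In particular,
\begin{equation}\label{zero}
\ell^{q-\xi(q)}\;\E\Big[M([b/2,b])^p\,\Big(\int_\ell^{b/(2D)}y^{2H-3}M(dy)\Big)^p\Big]\longrightarrow0 .
\end{equation}
This expectation is positive for small $\ell$, and it increases as $\ell$ decreases. So $\xi(q)<q$.

For the other two conditions we use Pitt's theorem \cite{Pitt}: a Gaussian vector with nonnegative covariances is associated, meaning that increasing functions of it are nonnegatively correlated. Mollify $\hX$ with a nonnegative function and approximate integrals by Riemann sums. Since association is preserved by limits in law, the $M$-masses of two intervals are associated. Restricting the integral in \eqref{zero} to $[\ell,2\ell]$, we bound the expectation below by
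\[
c\,\ell^{(2H-3)p}\;\E[M([b/2,b])^p]\;\E[M([\ell,2\ell])^p]\geq c\,\ell^{(2H-3)p+\zeta(p)}.
\]
So \eqref{zero} forces the exponent
\[
q-\xi(q)+(2H-3)p+\zeta(p)=\gamma^2q\big(\tfrac32q-1\big)
\]
to be positive. This means that $\gamma\neq0$ and $q>2/3$, and item 3 is proved.

\subsection{The case $H=1/2$}\label{ss.half}

Here $\phi=\varphi$. The moment bound of Section \ref{ss.lim} is linear in a fixed Schwartz seminorm of the cut-off, and its proof uses no other property of the cut-off. Hence $f\mapsto I(Kf)$ is continuous from the Schwartz space to $L^q$. Since $\ell^{-1}\Delta_\ell\varphi\to\varphi'$ in that space,
\[
\ell^{-q}S(\ell)\longrightarrow\E|I(K\varphi')|^q<\infty .
\]
The limit is positive by \eqref{norm}, because $\varphi'$ is not constant and $M$ charges every open interval. This proves item 4 and completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}

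\bibitem{BM} E.~Bacry and J.-F.~Muzy, \emph{Log-infinitely divisible multifractal processes}, Comm. Math. Phys. 236 (2003), 449--475.

\bibitem{BBT} R.~Benzi, L.~Biferale and F.~Toschi, \emph{Multiscale velocity correlations in turbulence}, Phys. Rev. Lett. 80 (1998), 3244.

\bibitem{Ber} N.~Berestycki, \emph{An elementary approach to Gaussian multiplicative chaos}, Electron. Commun. Probab. 22 (2017), no.~27.

\bibitem{CGRV} L.~Chevillard, C.~Garban, R.~Rhodes and V.~Vargas, \emph{On a skewed and multifractal unidimensional random field, as a probabilistic representation of Kolmogorov's views on turbulence}, Ann. Henri Poincar\'e 20 (2019), 3693--3741; arXiv:1712.00332.

\bibitem{Jan} S.~Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{Kah} J.-P.~Kahane, \emph{Sur le chaos multiplicatif}, Ann. Sci. Math. Qu\'ebec 9 (1985), 105--150.

\bibitem{Pitt} L.~D.~Pitt, \emph{Positively correlated normal variables are associated}, Ann. Probab. 10 (1982), 496--499.

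\bibitem{RhV} R.~Rhodes and V.~Vargas, \emph{Gaussian multiplicative chaos and applications: a review}, Probab. Surv. 11 (2014), 315--392.

\bibitem{RV08} R.~Robert and V.~Vargas, \emph{Hydrodynamic turbulence and intermittent random fields}, Comm. Math. Phys. 284 (2008), 649--673.

\bibitem{RV10} R.~Robert and V.~Vargas, \emph{Gaussian multiplicative chaos revisited}, Ann. Probab. 38 (2010), 605--631.

\bibitem{SH} F.~G.~Schmitt and Y.~Huang, \emph{Multifractal Volterra processes: theory and application to turbulence}, arXiv:2612.23297 (2026).

\end{thebibliography}

\end{document}
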